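\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{titlesec}
\titleformat{\section}{\large\bfseries}{\thesection}{1em}{}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\dcov}{\mathrm{dcov}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\toD}{\xrightarrow[n\to\infty]{\mathcal{D}}}

\title{A Short Proof of the Limit Theorems for the Empirical Distance Covariance of Dependent Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kroll's theorem on the limiting distribution of the empirical distance covariance of a stationary sample in metric spaces of negative type. The Laplace transform of the leading term is an average of characteristic functions of real-valued partial sums, so the theorem follows from the one-dimensional central limit theorem by bounded convergence. No Hoeffding decomposition, Mercer theorem, vector-valued covariance inequality or central limit theorem in Hilbert space is needed. The proof works under strong mixing at a slower rate and without $\sigma$-compactness. We also recover the accompanying results on almost sure convergence, degenerate V-statistics and powers of metrics.
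\end{abstract}

\paragraph*{MSC2020 subject classification}
62H20, 62G20, 60F05

\section{Introduction}
Distance covariance was defined for random vectors by Székely, Rizzo and Bakirov \cite{srb} and carried over to metric spaces by Lyons \cite{lyons}. Let $\cX$ and $\cY$ be separable metric spaces, with both metrics written as $d$, and fix $x_0\in\cX$ and $y_0\in\cY$. Let $\theta$ be a probability measure on $\cX\times\cY$ with marginals $\mu$ and $\nu$. We say that $\theta$ has finite $q$-moments if $d(x,x_0)^q+d(y,y_0)^q$ is $\theta$-integrable. If this holds for $q=1$, put $D(\mu):=\int d\dd\mu^2$ and
$$
d_\mu(x,x'):=d(x,x')-\int d(x,\cdot)\dd\mu-\int d(\cdot,x')\dd\mu+D(\mu).
$$
We call the passage from $d$ to $d_\mu$ \emph{double centring}. With $z=(x,y)$ and $z'=(x',y')$, the distance covariance is
$$
\dcov(\theta):=\int\delta_\theta\dd\theta^2,\qquad \delta_\theta(z,z'):=d_\mu(x,x')\,d_\nu(y,y').
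$$
It is estimated by $\dcov(\theta_n)$, where $\theta_n$ is the empirical measure of the first $n$ terms of a strictly stationary sequence $Z_t=(X_t,Y_t)$ with marginal law $\theta$. The space $\cX$ has \emph{negative type} if $d(x,x')=\|\phi(x)-\phi(x')\|^2$ for some map $\phi$ into a real Hilbert space.

Kroll \cite{kroll} proved that $\dcov(\theta_n)$ is strongly consistent for ergodic samples, and he found its limiting distribution under independence. The latter result, Theorem 3 of \cite{kroll}, is our main concern. It assumes that $\cX$ and $\cY$ have negative type, that $\cX\times\cY$ is $\sigma$-compact, that $\theta=\mu\otimes\nu$ has finite $(1+\varepsilon)$-moments, and that $(Z_t)$ is absolutely regular with $\beta(n)=O(n^{-r})$ for some $r>6(1+2/\varepsilon)$. The conclusion is
\begin{equation}\label{eq:main}
n\,\dcov(\theta_n)\toD\sum_k\lambda_k\zeta_k^2,
\end{equation}
where the $\lambda_k$ are the positive eigenvalues of the kernel $\delta_\theta$ and $(\zeta_k)$ is a centred Gaussian sequence with the covariances \eqref{eq:cov} below. A Euclidean counterpart had been obtained by Davis, Matsui, Mikosch and Wan \cite{davis}.

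The proof in \cite{kroll} takes the Hoeffding decomposition of a V-statistic of order six. It bounds the higher components by moment estimates for absolutely regular sequences and treats the second by a Mercer expansion. The shortest earlier route that we know writes the statistic as the squared norm of an empirical cross-covariance and then quotes a central limit theorem for dependent variables in Hilbert space. For the Hilbert--Schmidt independence criterion, which is equivalent to distance covariance \cite{sejdinovic}, this was done by Rubenstein, Chwialkowski and Gretton \cite{rubenstein} and by Diz-Castro, Febrero-Bande and González-Manteiga \cite{diz}. With the limit theorems of \cite{dehling, mpu}, that route also reaches strongly mixing data. Both approaches must pass from finitely many coordinates to infinitely many, either explicitly or inside the quoted theorem. In \cite{kroll} this takes the Cramér--Wold device, a covariance inequality for Hilbert-valued variables, a tail estimate uniform in $n$ and an interchange of limits. The general criterion of Fernández and Rivera \cite{fernandez} has such a tail estimate as a hypothesis.

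We keep the cross-covariance identity of \cite{lyons, rubenstein} and replace all of these steps by one formula. If $F$ is a centred Gaussian field with covariance $\delta_\theta$, independent of the sample, then
$$
\E\exp\Big(-\frac{s^2}{2n}\sum_{t,t'=1}^n\delta_\theta(Z_t,Z_{t'})\Big)=\E\exp\Big(\frac{is}{\sqrt n}\sum_{t=1}^nF(Z_t)\Big).
$$
Once $F$ is held fixed, the sum on the right is an ordinary real partial sum, and the classical central limit theorem applies to it.

Linearising a square by a Gaussian integral is an old device; it appears, for example, in \cite{schoenberg} and in the usual proof of the Minlos--Sazonov theorem. The moment computation \eqref{eq:moment} is the one behind the Marcinkiewicz--Zygmund extension theorem \cite{mz}, and Székely and Rizzo \cite{brownian} used Gaussian fields to represent distance covariance itself. We have not seen these ideas used to derive \eqref{eq:main}.

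Section \ref{sec:metric} proves the three theorems of \cite{kroll}, under the same numbers. The proof of \eqref{eq:main} consists of Lemma \ref{lem:gauss} and Theorems \ref{thm:v} and \ref{thm:main}, and can be read on its own. Section \ref{sec:pseudo} treats powers of metrics. No result of \cite{kroll} is used.

We end this section with the dependence assumption. Let $(Z_t)_{t\in\mathbb N}$ be strictly stationary with marginal law $\theta$ on a separable metrizable space $\cZ$. For a real- or vector-valued function $f$ on $\cZ$, write
$$
S_n(f):=n^{-1/2}\sum_{t=1}^nf(Z_t).
$$
For $2\le p<\infty$, let $L_0^p$ be the Banach space of real functions in $L^p(\theta)$ with mean zero. All that the proof of \eqref{eq:main} requires of the process is the following.
\begin{itemize}
\item[$(\mathrm C_p)$] For every $f\in L_0^p$, the limit $\sigma^2(f):=\lim_n\E S_n(f)^2$ exists and is finite, and $S_n(f)$ converges in distribution to $\mathcal N(0,\sigma^2(f))$.
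\end{itemize}
The value $\sigma^2(f)=0$ is allowed; in that case the second assertion follows from the first. Independent sequences satisfy $(\mathrm C_2)$.

Let $\alpha(n)$ be the supremum of $|\mathbb P(A\cap B)-\mathbb P(A)\mathbb P(B)|$ over all $l$, all events $A$ determined by $Z_1,\dots,Z_l$ and all events $B$ determined by $(Z_t)_{t\ge l+n}$. Ibragimov's central limit theorem for real sequences (\cite{ibragimov}; see Theorem 18.5.3 in \cite{il}), applied to $(f(Z_t))$, states that
\begin{equation}\label{eq:ibragimov}
p>2\quad\text{and}\quad\sum_{n=1}^\infty\alpha(n)^{1-2/p}<\infty\qquad\Longrightarrow\qquad(\mathrm C_p).
\end{equation}
Apart from the elementary inequality $\alpha(n)\le\beta(n)$, this is the only fact about mixing that we quote.

\section{Results for metric spaces}
\label{sec:metric}
We begin with almost sure convergence. The first lemma is the continuous case of Lemma 2 in \cite{kroll}, which builds on \cite{aaronson}. Reweighting the empirical measure reduces it to bounded kernels.

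\begin{lemma}\label{lem:ergodic}
Let $(Z_t)$ be ergodic and let $w:\cZ\to[1,\infty)$ be continuous and $\theta$-integrable. If $h:\cZ^m\to\mathbb R$ is continuous and $|h(z_1,\dots,z_m)|\le C\prod_jw(z_j)$ for a constant $C$, then $\int h\dd\theta_n^m\to\int h\dd\theta^m$ almost surely.
\end{lemma}
\begin{proof}
Put $c_n:=\int w\dd\theta_n$ and $c:=\int w\dd\theta$, and define the probability measures $\pi_n:=w\theta_n/c_n$ and $\pi:=w\theta/c$. By Birkhoff's theorem, almost surely $c_n\to c$ and $\pi_n(U)\to\pi(U)$ for all finite unions $U$ of sets from a fixed countable base. Every open set $O$ is an increasing union of such sets, so $\liminf_n\pi_n(O)\ge\pi(O)$. Hence $\pi_n\Rightarrow\pi$ and, by separability, $\pi_n^m\Rightarrow\pi^m$ (Theorems 2.1 and 2.8 in \cite{billingsley}). Now integrate the bounded continuous function $h/\prod_jw(z_j)$ and multiply by $c_n^m$.
\end{proof}

\begin{theorem}\label{thm:as}
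Let $\cX$ and $\cY$ be separable metric spaces. If $(Z_t)$ is strictly stationary and ergodic and $\theta$ has finite first moments, then $\dcov(\theta_n)\to\dcov(\theta)$ almost surely.
\end{theorem}
\begin{proof}
Put $u(x):=\sqrt{d(x,x_0)}$ and $K(x,x'):=d(x,x')-u(x)^2-u(x')^2$ (compare \cite{janson, sejdinovic}). Since $\sqrt d$ is a metric, $\sqrt{d(x,x')}$ lies between $|u(x)-u(x')|$ and $u(x)+u(x')$. Squaring gives
$$
|K(x,x')|\le2u(x)u(x').
$$
Define $L$ on $\cY^2$ in the same way. For any probability measure $\eta$ on $\cX\times\cY$ with finite first moments, $K$ and $L$ then lie in $L^2(\eta^2)$, on which double centring is an orthogonal projection $P$. Double centring removes integrable functions of one variable, so $\delta_\eta=(PK)(PL)$. Therefore $\dcov(\eta)=\langle PK,PL\rangle=\langle K,PL\rangle=\int h\dd\eta^4$, where
$$
h(z_1,\dots,z_4):=K(x_1,x_2)\big[L(y_1,y_2)-L(y_1,y_3)-L(y_4,y_2)+L(y_3,y_4)\big].
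$$
Let $w(z):=1+d(x,x_0)+d(y,y_0)$. Each of the five kernel values above has modulus at most $2\prod_{j=1}^4w(z_j)^{1/2}$. Thus $|h|\le16\prod_jw(z_j)$, and Lemma \ref{lem:ergodic} applies.
\end{proof}

We turn to convergence in distribution. The next lemma is the main step.

\begin{lemma}\label{lem:gauss}
Assume $(\mathrm C_p)$, and let $f_1,f_2,\ldots\in L_0^p$ satisfy $\int(\sum_kf_k^2)^{p/2}\dd\theta<\infty$. Then
$$
Q_n:=\sum_kS_n(f_k)^2\toD Q:=\sum_kG_k^2,
$$
where $(G_k)$ is a centred Gaussian sequence with $\E G_jG_k=\lim_n\E S_n(f_j)S_n(f_k)$, and $Q$ is almost surely finite.
\end{lemma}
\begin{proof}
The limiting covariances exist by polarisation and form a positive semidefinite array. So $(G_k)$ exists, and a finite sum $\sum c_kG_k$ has variance $\sigma^2(\sum c_kf_k)$. The seminorm $\sigma$ is the pointwise limit of the continuous seminorms $f\mapsto(\E S_n(f)^2)^{1/2}$ on $L_0^p$, so it is continuous by the Banach--Steinhaus theorem.

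Let $g_1,g_2,\dots$ be independent standard normal variables on a second probability space, with expectation $\E_g$. For $(c_k)\in\ell^2$, the series $\sum c_kg_k$ converges almost surely and has law $\mathcal N(0,\sum c_k^2)$. In particular, for $s>0$,
\begin{equation}\label{eq:linear}
e^{-s^2\sum_kc_k^2/2}=\E_g\,e^{is\sum_kc_kg_k}.
\end{equation}
After changing the $f_k$ on a null set, we have $\sum_kf_k(z)^2<\infty$ for every $z$. Define
$$
F(z):=\sum_kg_kf_k(z),\qquad F_m(z):=\sum_{k\le m}g_kf_k(z),
$$
with $F(z):=0$ where the series diverges, so that $F$ is jointly measurable in $(g,z)$. By Fubini's theorem and dominated convergence,
\begin{equation}\label{eq:moment}
\E_g\|F-F_m\|_p^p=\E_g|g_1|^p\int\Big(\sum_{k>m}f_k^2\Big)^{p/2}\dd\theta\xrightarrow[m\to\infty]{}0.
\end{equation}
Hence $F\in L_0^p$ almost surely, and $\sigma(F_m)\to\sigma(F)$ in probability.

Take $c_k=S_n(f_k)$ in \eqref{eq:linear} and integrate over the sample. Fubini's theorem, $(\mathrm C_p)$ applied to each realisation of $F$, and bounded convergence give
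\begin{equation}\label{eq:key}
\E\,e^{-s^2Q_n/2}=\E_g\E\,e^{isS_n(F)}\xrightarrow[n\to\infty]{}\E_g\,e^{-s^2\sigma^2(F)/2}.
\end{equation}
To identify the limit, use \eqref{eq:linear} in the same way with $(G_1,\dots,G_m,0,\dots)$:
$$
\E\,e^{-s^2\sum_{k\le m}G_k^2/2}=\E_g\E\,e^{is\sum_{k\le m}g_kG_k}=\E_g\,e^{-s^2\sigma^2(F_m)/2}.
$$
Letting $m\to\infty$ shows that the limit in \eqref{eq:key} is $\E e^{-s^2Q/2}$. Since $\sigma(F)$ is finite, letting $s\downarrow0$ gives $\mathbb P(Q<\infty)=1$. Thus the Laplace transforms of the $Q_n$ converge to that of a finite random variable $Q$, which implies convergence in distribution (Section XIII.1 in \cite{feller}).
\end{proof}

\begin{remark}
Asymptotic normality of the finite linear combinations of the $S_n(f_k)$ would not by itself imply the lemma. We avoid the usual tail estimate for $Q_n$ because the scalar theorem is available on all of $L_0^p$, and so also for $\sum g_kf_k$, although $(g_k)\notin\ell^2$.
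\end{remark}

The theorem on V-statistics is Lemma \ref{lem:gauss} in suitable coordinates. Sums over eigenvalues may be finite or empty.

\begin{theorem}\label{thm:v}
Assume $(\mathrm C_p)$. Let $h:\cZ^2\to\mathbb R$ be continuous, symmetric and positive semidefinite, with $\int h(z,z)^{p/2}\dd\theta(z)<\infty$ and $\int h\dd\theta^2=0$. Let $\lambda_k$ be the positive eigenvalues, with multiplicity, of the operator $Tf:=\int h(\cdot,z)f(z)\dd\theta(z)$ on $L^2(\theta)$, and let $e_k$ be corresponding orthonormal eigenfunctions. Then
$$
\frac1n\sum_{t,t'=1}^nh(Z_t,Z_{t'})\toD\sum_k\lambda_k\zeta_k^2,
$$
where the limit is almost surely finite and $(\zeta_k)$ is a centred Gaussian sequence with
\begin{equation}\label{eq:cov}
\mathrm{Cov}(\zeta_j,\zeta_k)=\lim_{n\to\infty}\frac1n\sum_{t,t'=1}^n\mathrm{Cov}\big(e_j(Z_t),e_k(Z_{t'})\big).
\end{equation}
\end{theorem}
\begin{proof}
Like every positive semidefinite kernel, $h$ can be written as $h(z,z')=\langle\Phi(z),\Phi(z')\rangle$, where the values of $\Phi$ span a dense subspace of a Hilbert space $H$ \cite{aronszajn}. Expanding $\|\Phi(z)-\Phi(z')\|^2$ shows that $\Phi$ is continuous, so $H$ is separable. The hypotheses say that $\|\Phi\|\in L^p(\theta)$ and $\|\int\Phi\dd\theta\|^2=0$, and the statistic equals $\|S_n(\Phi)\|^2$.

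We use the singular value decomposition of $A:H\to L^2(\theta)$, $Av:=\langle\Phi(\cdot),v\rangle$. This operator is Hilbert--Schmidt since $\|\Phi\|\in L^2(\theta)$, and $AA^*=T$. So the $e_k$ form an orthonormal basis of the closure of its range. The vectors $v_k:=\lambda_k^{-1/2}A^*e_k$ are orthonormal, $Av_k=\sqrt{\lambda_k}\,e_k$, and $A$ vanishes on their orthogonal complement. Extend $(v_k)$ to a countable orthonormal basis of $H$. The coordinates of $\Phi$ are then, $\theta$-almost everywhere, the functions $f_k:=\sqrt{\lambda_k}\,e_k$ and zeros. Hence $f_k\in L_0^p$, and almost surely
$$
\sum_kf_k^2=\|\Phi\|^2,\qquad\sum_kS_n(f_k)^2=\|S_n(\Phi)\|^2.
$$
Lemma \ref{lem:gauss} gives the claim with $\zeta_k:=G_k/\sqrt{\lambda_k}$.
\end{proof}

This contains Theorem 2 of \cite{kroll}. There $h$ is degenerate, $h(z,z)$ has a finite moment of order $1+\varepsilon/2$, and $\alpha(n)=O(n^{-r})$ with $r>1+2/\varepsilon$, so \eqref{eq:ibragimov} applies with $p=2+\varepsilon$. We can now prove the main theorem.

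\begin{theorem}\label{thm:main}
Let $\cX$ and $\cY$ be separable metric spaces of negative type, and let $(Z_t)$ be strictly stationary with marginal law $\theta=\mu\otimes\nu$. Suppose that, for some $\varepsilon>0$, $\theta$ has finite $(1+\varepsilon)$-moments and
\begin{equation}\label{eq:rate}
\sum_{n=1}^\infty\alpha(n)^{\varepsilon/(1+\varepsilon)}<\infty.
\end{equation}
Then
$$
n\,\dcov(\theta_n)\toD\sum_k\lambda_k\zeta_k^2,
$$
with $\lambda_k$ and $\zeta_k$ as in Theorem \ref{thm:v} for $h=\delta_\theta$. More generally, the moment and mixing assumptions may be replaced by finite $(p/2)$-moments and $(\mathrm C_p)$ for some $p\ge2$.
\end{theorem}
\begin{proof}
By \eqref{eq:ibragimov} with $p=2+2\varepsilon$, it suffices to prove the last assertion. Let $\phi$ and $\psi$ be embeddings of $\cX$ and $\cY$ as in the definition of negative type. They are continuous, so their target spaces may be taken separable. Since $\|\phi(x)-\phi(x_0)\|^p=d(x,x_0)^{p/2}$, we have $\|\phi\|\in L^p(\mu)$, and likewise $\|\psi\|\in L^p(\nu)$. Translate the embeddings so that $\int\phi\dd\mu=0$ and $\int\psi\dd\nu=0$, and put
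$$
\Phi(x,y):=2\,\phi(x)\otimes\psi(y)
$$
in the Hilbert tensor product, where $\langle a\otimes b,a'\otimes b'\rangle=\langle a,a'\rangle\langle b,b'\rangle$. Because $\theta=\mu\otimes\nu$, we have $\|\Phi\|\in L^p(\theta)$ and $\int\Phi\dd\theta=0$.

In $d(x,x')=\|\phi(x)\|^2+\|\phi(x')\|^2-2\langle\phi(x),\phi(x')\rangle$, double centring removes the first two terms. So, for any probability measure $\eta$ on $\cX$ with finite first moment,
$$
d_\eta(x,x')=-2\Big\langle\phi(x)-\int\phi\dd\eta,\ \phi(x')-\int\phi\dd\eta\Big\rangle,
$$
and similarly on $\cY$. For the marginals of $\theta$, this gives $\delta_\theta(z,z')=\langle\Phi(z),\Phi(z')\rangle$. For the marginals of $\theta_n$, with $\bar\phi$ and $\bar\psi$ denoting the sample means, it gives
\begin{align*}
n\,\dcov(\theta_n)&=\Big\|\frac2{\sqrt n}\sum_{t=1}^n\big(\phi(X_t)-\bar\phi\big)\otimes\big(\psi(Y_t)-\bar\psi\big)\Big\|^2\\
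&=\Big\|S_n(\Phi)-\frac2{\sqrt n}\,S_n(\phi)\otimes S_n(\psi)\Big\|^2.
\end{align*}
By the triangle inequality,
\begin{equation}\label{eq:remainder}
\Big|\sqrt{n\,\dcov(\theta_n)}-\|S_n(\Phi)\|\Big|\le\frac2{\sqrt n}\,\|S_n(\phi)\|\,\|S_n(\psi)\|.
\end{equation}
Theorem \ref{thm:v} applies to each of the kernels $\langle\phi(x),\phi(x')\rangle$, $\langle\psi(y),\psi(y')\rangle$ and $\delta_\theta$ on $\cZ=\cX\times\cY$. The first two show that $\|S_n(\phi)\|$ and $\|S_n(\psi)\|$ converge in distribution, so the right side of \eqref{eq:remainder} tends to zero in probability. The third shows that $\|S_n(\Phi)\|^2$ converges in distribution to $\sum_k\lambda_k\zeta_k^2$. Slutsky's theorem completes the proof.
\end{proof}

Since $\alpha(n)\le\beta(n)$, condition \eqref{eq:rate} holds as soon as $\beta(n)=O(n^{-r})$ with $r>1+1/\varepsilon$. Theorem \ref{thm:main} therefore contains Theorem 3 of \cite{kroll}, as well as the strongly mixing version asked for in the remark that follows it. Only the independence of $X_t$ and $Y_t$ at equal times has been used.

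The normalised statistic is handled as usual. Let $\mu_n$ and $\nu_n$ be the marginals of $\theta_n$.

\begin{corollary}
Assume the hypotheses of Theorem \ref{thm:as} and $D(\mu)D(\nu)>0$. If those of Theorem \ref{thm:main} also hold, then
$$
\frac{n\,\dcov(\theta_n)}{D(\mu_n)D(\nu_n)}\toD\frac{\sum_k\lambda_k\zeta_k^2}{D(\mu)D(\nu)}.
$$
If instead $\dcov(\theta)>0$, the left side tends to infinity almost surely.
\end{corollary}
\begin{proof}
With $w$ as in the proof of Theorem \ref{thm:as}, both $d(x,x')$ and $d(y,y')$ are at most $w(z)w(z')$. By Lemma \ref{lem:ergodic}, $D(\mu_n)D(\nu_n)\to D(\mu)D(\nu)$ almost surely. The two claims now follow from Theorems \ref{thm:main} and \ref{thm:as}, respectively.
\end{proof}

\begin{remark}
Corollary 1 of \cite{kroll} also states that this limit has mean one, which can fail under serial dependence. Let $(X_t)$ and $(Y_t)$ be independent stationary Markov chains on $\{-1,1\}\subset\mathbb R$ that change sign with probability $(1-\rho)/2$, where $0<\rho<1$. Then $D(\mu)=D(\nu)=1$ and $\delta_\theta(z,z')=xy\,x'y'$. The limit is $\zeta_1^2$, and its mean is $\sum_{j\in\mathbb Z}\rho^{2|j|}=(1+\rho^2)/(1-\rho^2)$.
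\end{remark}

\section{Generalisation to pseudometric spaces}
\label{sec:pseudo}
For $0<\gamma\le2$, define $\dcov_\gamma$ by using $d^\gamma$ in place of $d$ on both spaces. When $\gamma>1$, the triangle inequality may fail for $d^\gamma$, but the proofs of our theorems do not need it. This gives the following result, which contains Corollaries 2 and 4 of \cite{kroll}.

\begin{corollary}
Let $0<\gamma\le2$, and multiply the orders in the moment assumptions by $\gamma$. Then Theorem \ref{thm:as} holds for $\dcov_\gamma$. So does Theorem \ref{thm:main}, with negative type now required of $(\cX,d^\gamma)$ and $(\cY,d^\gamma)$. The space $(\cX,d^\gamma)$ has negative type if $\gamma\le1$ and $(\cX,d)$ has negative type, or if $(\cX,d)$ embeds isometrically into a Hilbert space.
\end{corollary}
\begin{proof}
The proof of Theorem \ref{thm:as} uses only that $\sqrt d$ is a metric inducing the given topology, and this is true of $d^{\gamma/2}$. The proof of Theorem \ref{thm:main} uses $d$ only through the continuous embeddings $\phi$ and $\psi$. For the last sentence we use Schoenberg's theorem \cite{schoenberg}: for $0<\kappa\le1$, a separable Hilbert space with the metric $\|a-b\|^\kappa$ embeds isometrically into a Hilbert space. Compose this embedding with the given one, taking $\kappa=\gamma$ in the first case and $\kappa=\gamma/2$ in the second.
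\end{proof}

\section{Further work}
By \eqref{eq:key}, the limit in Theorem \ref{thm:main} has the law of $\sigma^2(F)$, the long-run variance of a centred Gaussian field with covariance $\delta_\theta$ evaluated along the process. This description does not involve eigenfunctions, and it suggests a way to obtain critical values. One could draw a Gaussian vector with covariance matrix $(\delta_{\theta_n}(Z_t,Z_{t'}))_{t,t'\le n}$, apply a scalar long-run variance estimator to it, and repeat. We have not studied the consistency of this procedure.

Negative type is what makes $\delta_\theta$ a covariance function. Our argument for Theorem \ref{thm:main} therefore does not extend as it stands to arbitrary metric spaces.

\end{document}
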